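\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title[Tur\'an determinants and averaged quadratures]
{Tur\'an determinants of unbounded Jacobi matrices:
A short proof of the formulas for density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tur\'an determinants, orthogonality measure, Gauss quadrature,
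Carmona--Simon formula.}
\subjclass[2020]{Primary: 42C05.}

\begin{document}

\begin{abstract}
We give a short and elementary proof of \'Swiderski's theorem, which recovers
the orthogonality measure from shifted Tur\'an determinants when the recurrence
coefficients are unbounded. An average of Gauss quadratures replaces the
approximation by eventually periodic Jacobi matrices. The method also covers
the critical case, where one of the original hypotheses turns out to be
unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Given numbers $a_n>0$ and $b_n\in\RR$, let the polynomials $p_n$ be generated by
\begin{equation}\label{eq:rec}
\begin{gathered}
 p_{-1}(x)=0,\qquad p_0(x)=1,\\
 xp_n(x)=a_np_{n+1}(x)+b_np_n(x)+a_{n-1}p_{n-1}(x)\qquad(n\ge0).
\end{gathered}
\end{equation}
By Favard's theorem they are orthonormal with respect to a probability measure
$\mu$ on $\RR$. By Carleman's theorem, if $\sum 1/a_n=\infty$, then no other
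measure has the same moments as $\mu$ (see
\cite[Theorem 5.10 and Corollary 6.19]{Sch}). Our subject is the recovery of
$\mu$ from the \emph{$N$-shifted Tur\'an determinants}
\[
 D_n^N(x)=p_n(x)p_{n+N-1}(x)-p_{n-1}(x)p_{n+N}(x).
\]

For bounded coefficients this was done in \cite{Nev,MN,GVA}. For unbounded
coefficients and $N=1$, formulas for the density have been derived by freezing
the coefficients \cite{AG,Ian} and from Jost solutions \cite{Yaf}. The result
for arbitrary $N$ is due to \'Swiderski \cite[Theorem 1]{II}, and the aim of
this note is to prove it simply.

\begin{theorem}[Regular case]\label{thm:reg}
Fix an integer $N\ge1$ and assume that
\begin{equation}\label{eq:bv}
 \calV_N\Big(\frac1{a_n}\Big)+\calV_N\Big(\frac{b_n}{a_n}\Big)
 +\calV_1\Big(\frac{a_{n+N}}{a_n}\Big)<\infty .
\end{equation}
Assume also that
\begin{enumerate}[(a)]
\item $\displaystyle\sum_{n=0}^\infty\frac1{a_n}=\infty$;
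\item $a_n\to\infty$, and for $0\le j<N$,
\[
 \lim_{k\to\infty}\frac{b_{kN+j}}{a_{kN+j}}=q_j,\qquad
 \lim_{k\to\infty}\frac{a_{kN+j-1}}{a_{kN+j}}=r_j>0;
\]
\item $\discr\calF<0$, where
\[
 \calF=\calB_{N-1}\cdots\calB_1\calB_0,\qquad
 \calB_j=\begin{pmatrix}0&1\\-r_j&-q_j\end{pmatrix}.
\]
\end{enumerate}
Then $a_{n+N-1}D_n^N$ converges, locally uniformly on $\RR$, to a continuous
and nowhere vanishing function $g$, and $\mu$ is absolutely continuous with
\[
 \mu'(x)=\frac{\sqrt{-\discr\calF}}{2\pi|g(x)|},\qquad x\in\RR.
\]
\end{theorem}

Here $\discr Y=(\tr Y)^2-4\det Y$, and $\calV_N(x_n)=\sum_n|x_{n+N}-x_n|$ is
the total $N$-variation of the sequence $(x_n)$.

The proof in \cite{II} makes the coefficients periodic from some index on and
applies the theorem of Geronimo and Van Assche \cite{GVA} to each modified
recurrence. It then compares the modified determinants with the original ones
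by means of estimates from \cite{I}. The later proof in \cite{ST}, which allows
slowly oscillating coefficients, rests on the same periodization, and so do
the density formulas in \cite{III,CD}.

We never modify the coefficients, and we use neither the theory of periodic
Jacobi matrices nor resolvents, subordinacy or asymptotic diagonalization. The
idea is as follows. The determinant $D_n^N$ is a quadratic form in
$(p_{n-1},p_n)$, and along multiples of $N$ this form tends to a fixed definite
one. But the reciprocal of \emph{any} fixed definite form in $(p_{n-1},p_n)$
has, up to an explicit factor, the same moments as $\mu$ up to order $2n-2$.
Hence the formula for $\mu'$ follows as soon as the determinants converge.

Both ingredients have a history. The statement about moments is a version of
the Carmona--Simon formula \cite{Car,Sim,Lub1}. A special case of it is
mentioned in \cite[Section 4]{II}, but is not used there. The convergence of
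the determinants is obtained, as in \cite{I}, by summing relative increments,
although we shorten the computation. Our contribution is the observation that
these two facts suffice. We prove both in full, so that only the theorems of
Favard and Carleman and standard measure theory are taken for granted.

The same method applies to the second theorem of \cite{II}, in which
$\calF=\pm\Id$.

\begin{theorem}[Critical case]\label{thm:crit}
Fix integers $0<k_0<N$, put $\theta=k_0\pi/N$ and $q=2\cos\theta$, and assume
that
\[
 \calV_N\Big(\frac1{a_n}\Big)+\calV_N(a_n-a_{n-1})+\calV_N(b_n-qa_n)<\infty .
\]
Assume also that $a_n\to\infty$ and $b_n-qa_n\to0$. Set
\[
 s_j=\lim_{k\to\infty}(a_{kN+j}-a_{kN+j-1}),\qquad s=s_0+\dots+s_{N-1},
\]
and let $x_-\le x_+$ be the zeros of
\begin{equation}\label{eq:h}
 h(x)=\frac4{4-q^2}\bigg(\Big(Nx-\frac{qs}2\Big)^2
 -\Big|\sum_{j=0}^{N-1}s_j\ue^{2\ui j\theta}\Big|^2\bigg).
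\end{equation}
Then $a_{n+N-1}^2D_n^N$ converges, locally uniformly on
$\Lambda=\RR\setminus[x_-,x_+]$, to a continuous and nowhere vanishing function
$\widetilde g$, and $\mu$ is absolutely continuous on $\Lambda$ with
\[
 \mu'(x)=\frac{\sqrt{h(x)}}{2\pi|\widetilde g(x)|},\qquad x\in\Lambda .
\]
\end{theorem}

In \cite[Theorem 2]{II} it is further assumed that $a_{n+N}-a_n\to0$, that is,
$s=0$. In that case \eqref{eq:h} is the polynomial given there, as we check at
the end of Section~\ref{sec:crit}. The extra hypothesis serves to control the
error of periodization, and in \cite{III} it was expected to be superfluous.
Further results on densities for periodically modulated coefficients can be
found in \cite{Zeros}, and we claim no priority for this extension.

Section~\ref{sec:prel} fixes the notation, and Section~\ref{sec:quad} contains
the statement about moments. Theorem~\ref{thm:reg} is proved in
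Section~\ref{sec:reg} and Theorem~\ref{thm:crit} in Section~\ref{sec:crit}. We
close with two examples in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prel}

For $u,v\in\RR^2$ put $[u,v]=u_1v_2-u_2v_1$. Then $|[u,v]|\le\|u\|\,\|v\|$, and
for every $Y=(y_{jk})\in M_2(\RR)$,
\begin{equation}\label{eq:det}
 [Yu,Yv]=\det Y\cdot[u,v].
\end{equation}
The quadratic form
\[
 [Yv,v]=-y_{21}v_1^2+(y_{11}-y_{22})v_1v_2+y_{12}v_2^2
\]
has discriminant $(y_{11}-y_{22})^2+4y_{12}y_{21}=\discr Y$. So if
$\discr Y<0$, the form is definite: $|[Yv,v]|\ge c\|v\|^2$ for some $c>0$. For
any other matrix $Y'$ we then have
\begin{equation}\label{eq:ratio}
 \bigg|\frac{[Y'v,v]}{[Yv,v]}-1\bigg|\le\frac{\|Y'-Y\|}{c}\qquad(v\ne0).
\end{equation}

For $n\ge1$ let
\[
 v_n(x)=\begin{pmatrix}p_{n-1}(x)\\p_n(x)\end{pmatrix},\quad
 B_n(x)=\begin{pmatrix}0&1\\-\frac{a_{n-1}}{a_n}&\frac{x-b_n}{a_n}\end{pmatrix},
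 \quad X_n=B_{n+N-1}\cdots B_n .
\]
The recurrence \eqref{eq:rec} says that $v_{n+1}=B_nv_n$. Since $v_1\neq 0$ and
$\det B_n=a_{n-1}/a_n$, the vector $v_n(x)$ is never zero. Moreover,
\begin{equation}\label{eq:D}
 D_n^N=[v_{n+N},v_n]=[X_nv_n,v_n],\qquad
 \det X_n=\frac{a_{n-1}}{a_{n+N-1}} .
\end{equation}

\section{Averaged quadratures and the measure of orthogonality}\label{sec:quad}

The next theorem is known. Simon \cite{Sim} proved it for one diagonal form, as
an analogue of a formula of Carmona \cite{Car}, and that version was used to
estimate densities in \cite{KLS}. The identity for general forms is in
Lubinsky's papers \cite{Lub1,Lub2}. The proof below uses the classical device
of averaging over a boundary condition.

\begin{theorem}[Carmona, Simon, Lubinsky]\label{thm:avg}
For a constant matrix $Y\in M_2(\RR)$ with $\discr Y<0$ and for $n\ge1$, let
\[
 f_n^Y(x)=\frac{\sqrt{-\discr Y}}{2\pi a_{n-1}\,|[Yv_n(x),v_n(x)]|}.
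\]
Then $\int_\RR p_jp_kf_n^Y\ud x=\delta_{jk}$ for $0\le j,k<n$. If
$\sum1/a_n=\infty$, then $f_n^Y\ud x$ converges weakly to $\mu$.
\end{theorem}

\begin{proof}
Put $K=p_0^2+\dots+p_{n-1}^2$ and $\varphi=p_n/p_{n-1}$. For $t\in\RR$ consider
the symmetric tridiagonal $n\times n$ matrix with off-diagonal entries
$a_0,\dots,a_{n-2}$ and diagonal entries $b_0,\dots,b_{n-2},b_{n-1}+ta_{n-1}$.
By \eqref{eq:rec}, its first $n-1$ rows force an eigenvector with eigenvalue
$x$ to be a multiple of $(p_0(x),\dots,p_{n-1}(x))$. The last row then reads
$p_n(x)=tp_{n-1}(x)$, which means $\varphi(x)=t$ because $v_n(x)\ne0$. The
normalized eigenvectors are the columns of an orthogonal matrix, and the
orthonormality of its rows is the Gauss-type quadrature
\begin{equation}\label{eq:gauss}
 \sum_{x:\ \varphi(x)=t}\frac{p_j(x)p_k(x)}{K(x)}=\delta_{jk}.
\end{equation}

Let $Q(v)=|[Yv,v]|$. Up to sign, $Q(1,t)$ is a quadratic polynomial in $t$ with
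discriminant $\discr Y$, so $\int_\RR Q(1,t)^{-1}\ud t=2\pi/\sqrt{-\discr Y}$.
Divide \eqref{eq:gauss} by $Q(1,t)$ and integrate over $t$. Since
$|p_jp_k|\le K$, everything converges absolutely. The Christoffel--Darboux
identity $a_{n-1}(p_n'p_{n-1}-p_np_{n-1}')=K$, which follows from
\eqref{eq:rec} by induction, gives $\varphi'=K/(a_{n-1}p_{n-1}^2)>0$. We may
therefore substitute $t=\varphi(x)$ on each component of
$\{x: p_{n-1}(x)\ne0\}$, and we obtain
\[
 \frac{2\pi\,\delta_{jk}}{\sqrt{-\discr Y}}
 =\int_\RR\frac{p_jp_k}{K}\,\frac{\varphi'}{Q(1,\varphi)}\ud x
 =\int_\RR\frac{p_jp_k}{a_{n-1}Q(p_{n-1},p_n)}\ud x .
\]
This is the first assertion.

The second is the method of moments. The probability measure $f_n^Y\ud x$ has
the same moments as $\mu$ up to order $2n-2$. Hence for $m\geq 0$ and
$n\ge m+2$,
\[
 \int_{|x|>R}|x|^mf_n^Y\ud x\le R^{-m-2}\int_\RR x^{2m+2}\ud\mu .
\]
Thus the sequence is tight, and each of its weak limit points has all the
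moments of $\mu$. By Carleman's theorem every limit point equals $\mu$.
\end{proof}

\section{Tur\'an determinants in the regular case}\label{sec:reg}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $I$ be a compact interval. All limits and bounds below are uniform on $I$.

We first read off the hypotheses. By (b), $B_n\to\calB_j$ as $n\to\infty$ with
$n\equiv j \pmod N$. So along each residue class $X_n$ tends to a cyclic
rearrangement of the product $\calF$, which is a matrix conjugate to $\calF$.
By (c) and \eqref{eq:ratio} there is $c>0$ such that for all large $n$,
\begin{equation}\label{eq:definite}
 |[X_nv,v]|\ge c\|v\|^2\qquad(v\in\RR^2).
\end{equation}
Also $a_{n-1}/a_{n+N-1}=\det X_n\to\det\calF$. A limit above $1$ would
contradict $a_n\to\infty$, and a limit below $1$ would contradict (a). Hence
\begin{equation}\label{eq:one}
 a_{n+N-1}/a_{n-1}\to1 .
\end{equation}
The numbers $\varepsilon_n=\sup_I\|B_{n+N}-B_n\|$ are summable by
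\eqref{eq:bv}, because
\[
 \frac{a_{n+N-1}}{a_{n+N}}-\frac{a_{n-1}}{a_n}
 =\frac{a_{n-1}}{a_{n+N}}
  \Big(\frac{a_{n+N-1}}{a_{n-1}}-\frac{a_{n+N}}{a_n}\Big)
\]
and $a_{n-1}/a_{n+N}$ is bounded.

Next we show that $S_n=a_{n+N-1}D_n^N$ converges. By \eqref{eq:D}, and by
\eqref{eq:det} with $Y=B_{n+N}$,
\[
 S_{n+1}=a_{n+N}[v_{n+N+1},B_nv_n],\qquad
 S_n=a_{n+N}[v_{n+N+1},B_{n+N}v_n].
\]
The matrices $B_n$ and the ratios $a_{n+1}/a_n$ are bounded. So, with
constants $C$ and $C'$, for all large $n$,
\[
 |S_{n+1}-S_n|\le C\varepsilon_n\,a_{n+N-1}\|v_n\|^2\le C'\varepsilon_n|S_n|,
\]
where the last step uses \eqref{eq:definite}, which also shows that $S_n\ne0$.
Therefore a tail of the series $\sum\log(S_{n+1}/S_n)$ converges uniformly, and
$S_n$ tends to a continuous function $g$ without zeros.

Finally, we take $Y=\calF$ in Theorem~\ref{thm:avg}. By \eqref{eq:D},
\[
 f_n^{\calF}=\frac{\sqrt{-\discr\calF}}{2\pi|S_n|}\cdot
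 \frac{a_{n+N-1}}{a_{n-1}}\cdot
 \bigg|\frac{[X_nv_n,v_n]}{[\calF v_n,v_n]}\bigg| .
\]
Let $n\to\infty$ through multiples of $N$. Then $X_n\to\calF$, so the last two
factors tend to $1$ by \eqref{eq:one} and \eqref{eq:ratio}. Thus
$f_n^\calF\to\sqrt{-\discr\calF}/(2\pi|g|)$ uniformly on every compact
interval. Since $f_n^\calF\ud x\to\mu$ weakly, testing against continuous
functions of compact support gives
\[
 \mathrm{d}\mu=\frac{\sqrt{-\discr\calF}}{2\pi|g|}\ud x . \qedhere
\]
\end{proof}

\section{Tur\'an determinants in the critical case}\label{sec:crit}

Now $X_n$ tends to a scalar matrix, so we subtract that matrix and rescale. The
limiting form then depends on $x$, and we apply Theorem~\ref{thm:avg} locally.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
The differences $a_n-a_{n-1}$ are bounded, so $\sum1/a_n=\infty$ and
$a_{n-1}/a_n\to1$. Let $I\subset\Lambda$ be a compact interval. Again all
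limits and bounds are uniform on $I$. Write $B_n=B+M_n/a_n$, where
\[
 B=\begin{pmatrix}0&1\\-1&-q\end{pmatrix},\qquad
 M_n=\begin{pmatrix}0&0\\a_n-a_{n-1}&x-(b_n-qa_n)\end{pmatrix}.
\]
The matrix $B$ has the distinct eigenvalues $\omega=-\ue^{\ui\theta}$ and
$\overline\omega$, so $B^N=\sigma\Id$ with $\sigma=(-1)^{N+k_0}$. By
telescoping,
\[
 C_n:=a_n(X_n-\sigma\Id)
 =\sum_{j=0}^{N-1}\frac{a_n}{a_{n+j}}\,B^{N-1-j}M_{n+j}B_{n+j-1}\cdots B_n .
\]
Sequences of finite total $N$-variation in the supremum norm on $I$ are bounded,
and their class is closed under sums, products and shifts. It contains
$(1/a_n)$ and $(M_n)$, hence $(B_n)$ and its entry $(-a_{n-1}/a_n)$, and hence
$(C_n)$. Along the class $n\equiv\ell\pmod N$ we have
\[
 C_n(x)\to\calC_\ell(x)=\sigma\sum_{j=0}^{N-1}B^{-1-j}
 \begin{pmatrix}0&0\\s_{\ell+j}&x\end{pmatrix}B^j,
\]
where $(s_j)$ is extended $N$-periodically.

Let us compute the form of $\calC_\ell$. For $z\in\mathbb C$ put
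$u_j=\re(z\omega^j)$ and $v=(u_{-1},u_0)^t$. The real-linear map $z\mapsto v$
has determinant $\sin\theta\neq0$, and $B^jv=(u_{j-1},u_j)^t$. We have
\[
 2u_j^2=|z|^2+\re(z^2\omega^{2j}),\qquad
 2u_{j-1}u_j=-\tfrac q2|z|^2+\re(z^2\omega^{2j-1}),
\]
and $\sum_{j=0}^{N-1}\omega^{2j}=0$. Applying \eqref{eq:det} with $Y=B^{j+1}$
to the $j$th term, we get
\begin{align*}
 [\calC_\ell(x)v,v]
 &=-\sigma\sum_{j=0}^{N-1}\big(xu_j^2+s_{\ell+j}u_{j-1}u_j\big)\\
 &=-\frac\sigma2\Big(\Big(Nx-\frac{qs}2\Big)|z|^2+\re(\zeta z^2)\Big),
\end{align*}
where $\zeta=\sum_{j=0}^{N-1}s_{\ell+j}\omega^{2j-1}$. Since $\omega^{2N}=1$,
we have $|\zeta|=|\sum_js_j\ue^{2\ui j\theta}|$ for every $\ell$. As a form in
$z$, the last expression has discriminant $|\zeta|^2-(Nx-qs/2)^2$. Passing to
$v$ divides this by $\sin^2\theta=(4-q^2)/4$. Hence
$\discr\calC_\ell(x)=-h(x)$. For $x\in\Lambda$ the form is therefore definite,
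and its sign, that of $-\sigma(Nx-qs/2)$, does not depend on $\ell$. In
particular, there is $c>0$ with $|[C_nv,v]|\ge c\|v\|^2$ on $I$ for all large
$n$.

We turn to the convergence. Put
\[
 T_n=a_{n-1}a_nD_n^N=a_{n-1}[C_nv_n,v_n].
\]
Since $X_n$ commutes with $C_n$, formula \eqref{eq:det} with $Y=X_n$ gives
$T_n=a_{n+N-1}[C_nv_{n+N},v_{n+N}]$. By \eqref{eq:ratio}, for large $n$,
\[
 |T_{n+N}/T_n-1|\le c^{-1}\sup_I\|C_{n+N}-C_n\|,
\]
and the right-hand side is summable. So along $n\equiv\ell\pmod N$ the functions
$T_n$ tend to a continuous function $g_\ell$ without zeros.

It remains to identify $\mu'$ with $\rho_\ell=\sqrt h/(2\pi|g_\ell|)$. For
$x,y\in I$,
\[
 \frac{f_n^{\calC_\ell(y)}(x)}{\rho_\ell(x)}
 =\sqrt{\frac{h(y)}{h(x)}}\cdot\bigg|\frac{g_\ell(x)}{T_n(x)}\bigg|\cdot
 \bigg|\frac{[C_n(x)v_n(x),v_n(x)]}{[\calC_\ell(y)v_n(x),v_n(x)]}\bigg| .
\]
Let $\eta>0$. By \eqref{eq:ratio} and uniform continuity there is $\delta>0$
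such that this quotient is within $\eta$ of $1$ whenever $|x-y|<\delta$ and
$n\equiv\ell\pmod N$ is large. Theorem~\ref{thm:avg}, applied to the constant
matrix $\calC_\ell(y)$, now gives
\[
 \Big|\int\psi\ud\mu-\int\psi\rho_\ell\ud x\Big|\le\eta\int\psi\rho_\ell\ud x
\]
for every continuous $\psi\ge0$ supported in $I\cap(y-\delta,y+\delta)$. By a
partition of unity the same inequality holds for every continuous $\psi\ge0$
supported in $I$. As $\eta$ and $I$ are arbitrary,
$\mathrm{d}\mu=\rho_\ell\ud x$ on $\Lambda$.

Consequently the continuous function $|g_\ell|$ does not depend on $\ell$, and
we saw that the sign of $g_\ell$ does not either. So the whole sequence $T_n$
converges. Since $a_{n+N-1}^2/(a_{n-1}a_n)\to1$, the sequence
$a_{n+N-1}^2D_n^N$ has the same limit $\widetilde g$, and the theorem follows.
\end{proof}

To compare \eqref{eq:h} with \cite[Theorem 2]{II}, let $s=0$ and write
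$w_m=w_m(q)=\sin((m+1)\theta)/\sin\theta$ for $m\in\mathbb Z$. Then
\[
 \sum_{j=0}^{N-1}s_j\ue^{2\ui j\theta}
 =\sum_{j=1}^{N-1}s_j(\ue^{2\ui j\theta}-1)
 =2\ui\sin\theta\sum_{j=1}^{N-1}s_jw_{j-1}\ue^{\ui j\theta}.
\]
Taking the squared modulus and using $w_m+w_{-m}=2\cos m\theta$, we arrive at
\[
 h(x)=\frac{4N^2}{4-q^2}\,x^2
 -4\sum_{j,k=1}^{N-1}s_js_kw_{j-1}w_{k-1}w_{j-k},
\]
which is the polynomial in \cite{II}.

\section{Examples}\label{sec:ex}

\begin{example}
The Hermite polynomials provide a check of the constant in
Theorem~\ref{thm:reg}. Here $a_n=\sqrt{(n+1)/2}$, $b_n=0$, $N=1$ and
$\discr\calF=-4$. We have
\[
 D^1_{2k}(0)=p_{2k}(0)^2=4^{-k}\binom{2k}{k}\sim\frac1{\sqrt{\pi k}},
\]
so $g(0)=\pi^{-1/2}$ and $\mu'(0)=\pi^{-1/2}$. This agrees with
$\mu'(x)=\pi^{-1/2}\ue^{-x^2}$.
\end{example}

\begin{example}
Let $a_{2k}=a_{2k+1}=k+1$ and $b_n=0$, a case studied by Moszy\'nski
\cite{Mos}. Then $N=2$, $q=0$, $s_0=1$ and $s_1=0$. Since $s\ne0$, these
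coefficients lie outside the scope of \cite[Theorem 2]{II}.
Theorem~\ref{thm:crit} gives
\[
 \mu'(x)=\lim_{n\to\infty}\frac{\sqrt{4x^2-1}}{2\pi a_{n+1}^2|D_n^2(x)|},
 \qquad|x|>\tfrac12 .
\]
\end{example}

\end{document}
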